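# How Should Information about Many States Be Sold?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a monopolist who sells experiments to a decision maker with a private prior. The optimal menu is known for two states and two actions [BBS18]. With a continuum of multi-dimensional priors, it is known for one instance: three states, matching utility and the uniform distribution, where selling only complete information is optimal [BCVZ22].

We characterize the optimal mechanism for any number of states when the buyer has matching utility and his prior has a symmetric Dirichlet distribution with parameter at least one. The seller's problem separates into one isoperimetric problem for each level of the buyer's cost. Although these problems ignore incentive compatibility, their solutions assemble into an incentive compatible menu. Every experiment in this menu either announces the true state or stays silent. The separation extends to all Dirichlet distributions with parameters at least one and to all decision problems, as an upper bound on revenue.

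For the uniform distribution, we show that complete information alone is optimal if and only if there are at most three states. We give the optimal menu in closed form for up to seven states.

## 1 Introduction

A doctor choosing among diagnoses and a firm assigning a customer to a segment both need to identify one of many states. Each starts with some knowledge, which determines what further data is worth and which the seller of the data cannot observe. The seller can post one price for everything she knows. She can also offer cheaper products that help with some distinctions and not with others.

Bergemann, Bonatti and Smolin [BBS18] formulated this as the design of a menu of Blackwell experiments, and solved it for two states and two actions. Further states create three difficulties. The type is multi-dimensional. The outside option depends on the type. Finally, a buyer can make a *double deviation*: he can buy a product meant for someone else and use it in an unintended way.

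Bergemann, Cai, Velegkas and Zhao [BCVZ22] showed that with three states, complete information can earn an arbitrarily small fraction of the optimal revenue. They also proved that it is optimal for matching utility with three states and uniformly distributed priors. Their proof guesses the menu and verifies it with a hand-built transport. They proposed characterizing the optimal menu in other environments as a direction for further work.

We give a method that finds the menu without a guess, in any dimension. It resembles Myerson's [Mye81]: drop the global incentive constraint, optimize what remains piece by piece, and prove that the constraint holds anyway. Here the pieces are level sets rather than individual types.

### 1.1 Our Results and Techniques

Let $v(\theta)$ be the value of complete information to type $\theta$. Let $W(\theta)$ be his *cost* in a mechanism, that is, his payment plus his expected loss from wrong decisions. We assign to each convex set $K$ of types a number $D(K)$, equal to its probability minus a weighted perimeter. Theorem 1 shows that, in every environment, revenue is at most
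$$\int_0^\infty \Phi(r)\,dr,\qquad \Phi(r)=\sup\{D(K):K\subseteq\{v\ge r\}\}.$$

Our main result, Theorem 2, shows that this bound is the optimal revenue for matching utility and symmetric Dirichlet distributions, and it identifies the optimal menu. The proof has three steps.

1. **The maximizing sets are the level sets of one concave function.** We smooth the problem and solve it by a monotone iteration, each step of which preserves concavity. This works for every decision problem and without symmetry.
2. **The gradients of this function describe feasible error probabilities.** We prove this by comparing parallel slices of the type space.
3. **Double deviations are unprofitable.** We use experiments that tell the truth or stay silent. Misusing one of them is never better than buying a relabeled copy at the same price.

The first two steps also solve the responsive relaxation of [BCVZ22], which ignores double deviations, whenever the payoffs have the same range in every state. The third step shows that, for matching utility, truth-or-silence menus are optimal under every symmetric continuous density (Theorem 3).

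For the uniform distribution, Theorem 5 reduces the optimality of an explicit menu to $n-1$ conditions on volumes of permutohedra, where $n$ is the number of states. Theorem 4 verifies them for $n\le7$. It also shows that complete information alone is suboptimal for every $n\ge4$, so three states is the last case in which the result of [BCVZ22] holds. The characterization in Theorem 2 holds for all $n$, but we do not prove the closed form for $n\ge8$.

### 1.2 Additional Related Work

Cai and Velegkas [CV21] and Li et al. [LRS+25] compute optimal or near-optimal menus for finitely many types. Ravindranath, Jiang and Parkes [RJP23] search for menus with neural networks. Kuwahara, Shimizu and Yago [KSY26] characterize when a posted price is optimal if payoffs are private as well. Their characterization needs the origin to lie in the affine hull of the probability-weighted losses, which fails in our matching environment. Huang, Zhao and Zhong [HZZ26] obtain posted prices in a different model, where the buyer contracts before seeing his own signal.

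In multi-dimensional screening the convexity constraint usually binds [RC98], and duality is the standard way to verify a candidate [DDT17]. Our conditions for the uniform distribution resemble the slice conditions that Giannakopoulos and Koutsoupias [GK18] use to sell up to six uniform goods. They also compare volumes with boundary measures.

Two ideas come from analysis. The first is that perimeter problems in convex domains have convex solutions, so that global optimality can be read off from curvature. This is due to Alter, Caselles and Chambolle [ACC05], building on Korevaar [Kor83], and was extended to general norms in [CCMN08]. Our perimeter is weighted and does not come from a norm, so we prove what we need directly. The second is the use of the Hölder and Prékopa inequalities along a Sinkhorn-type iteration, which we take from Fathi, Gozlan and Prod'homme [FGP20].

## 2 Preliminaries

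**Model and Notation.** There are $n\ge3$ states and finitely many actions. Let $\ell_{ia}\ge0$ be the payoff lost by taking action $a$ in state $i$, relative to the best action in that state. The buyer's type is his prior $\theta\in\Theta=\{\theta\in\mathbb R^n_+:\sum_i\theta_i=1\}$. The value of complete information is the concave function
$$v(\theta)=\min_a\sum_i\theta_i\ell_{ia}.$$
Under *matching utility*, actions are guesses of the state and $\ell_{ia}=\mathbb 1[a\ne i]$, so $v(\theta)=1-\max_i\theta_i$.

Types have a distribution $\mu$ with a density $f$ that is continuous on $\Theta$. We call $\mu$ *Dirichlet* if $f\propto\prod_i\theta_i^{\alpha_i-1}$ with all $\alpha_i\ge1$. The uniform distribution has all $\alpha_i=1$. *Symmetric* means invariant under permutations of the states. Interiors and volumes are taken in the hyperplane of $\Theta$. A *convex body* is a compact convex set with nonempty interior.

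**Experiment.** An experiment maps each state to a distribution over signals. Together with a rule that maps signals to actions, it determines a *loss vector* $\ell\in\mathbb R^n_+$ of expected losses in the $n$ states.

Given $\ell\in[0,1]^n$ and a state $i^*$ with $\ell_{i^*}=0$, the *erasure experiment* for $\ell$ is always silent in state $i^*$. In any other state $i$, it is silent with probability $\ell_i$ and announces $i$ otherwise. Under matching utility, following announcements and guessing $i^*$ after silence gives the loss vector $\ell$.

**Mechanism.** A mechanism assigns to each type an *option*: an experiment, a recommended rule and a price $t(\theta)\ge0$. The buyer's cost is $W(\theta)=t(\theta)+\theta\cdot\ell(\theta)$. The mechanism is:

- *individually rational* (IR) if $W\le v$;
- *incentive compatible* (IC) if no type can lower his cost by taking any option and using any rule;
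- *responsive-IC* if no type can lower his cost by taking any option and using its recommended rule.

Let $\mathrm{OPT}\le\mathrm{OPT}^*$ be the optimal revenues of IR mechanisms that are IC and responsive-IC, respectively. In both classes $W$ is a minimum of linear functions with bounded coefficients, so it is concave and Lipschitz.

**Revenue.** We extend functions on $\Theta$ to $\mathbb R^n_+$ by homogeneity of degree one, and write $\nabla\varphi=(\partial_i\varphi)_i$ for the gradient of the extension. Then $\theta\cdot\nabla\varphi=\varphi$. Define
$$\partial^-\varphi=\min_i\,(e_i-\theta)\cdot\nabla\varphi\le0,\qquad R(\varphi)=\int\min_i\partial_i\varphi\,d\mu=\int(\varphi+\partial^-\varphi)\,d\mu .$$
We call $\varphi$ *admissible* if it is continuous on $\Theta$, locally Lipschitz in the interior, and has an integrable gradient. Continuous concave functions are admissible.

## 3 General Payoffs: An Upper Bound on the Revenue

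**Definition 1.** For a convex body $K\subseteq\Theta$ with outer unit normal $\nu$, let
$$D(K)=\mu(K)-\int_{\partial K}\max_i\ \nu\cdot(e_i-\theta)\,f(\theta)\,d\mathcal H^{n-2},\qquad D(\emptyset)=0.$$
The *level problem* $(\mathrm P_r)$ is to maximize $D(K)$ over the empty set and the convex bodies $K\subseteq\{v\ge r\}$. Its value is $\Phi(r)$.

Raising the cost of the types in $K$ by one unit would collect $\mu(K)$. The boundary term is the revenue given up to keep these types from imitating their neighbors. With two states, $D([a,b])=\varphi^+(b)-\varphi^-(a)$, where $\varphi^\pm$ are the two virtual values of [BBS18, BCVZ22].

**Theorem 1.** *In every environment, $\mathrm{OPT}\le\mathrm{OPT}^*\le\int_0^\infty\Phi(r)\,dr$.*

The theorem follows from two lemmas, because $\{W\ge r\}\subseteq\{v\ge r\}$ in an IR mechanism.

**Lemma 1.** *In a responsive-IC and IR mechanism, $\nabla W=\ell+t\mathbf 1$ almost everywhere. Hence $t\le\min_i\partial_iW$ almost everywhere, and the revenue is at most $R(W)$.*

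*Proof.* The linear function $\theta'\mapsto\theta'\cdot(\ell(\theta)+t(\theta)\mathbf 1)$ lies above $W$ and touches it at $\theta$. Also, $\ell\ge0$. ∎

**Lemma 2.** *Let $\varphi\ge0$ be bounded and locally Lipschitz on the interior of $\Theta$, with convex sets $\{\varphi\ge r\}$. Let $K_r$ be their closures. Then $R(\varphi)=\int_0^\infty D(K_r)\,dr$.*

Lemma 2 is proved in Appendix A.

## 4 Dirichlet Distributions: The Optimal Mechanism

The level problems are solved separately, so their solutions need not come from a concave function, let alone from a mechanism. Our main result shows that they do.

**Theorem 2.** *Let $\mu$ be Dirichlet.*

1. *For every decision problem there is a continuous concave function $W^*$ with $0\le W^*\le v$ such that $\{W^*\ge r\}$ solves $(\mathrm P_r)$ for almost every $r>0$.*
2. *If $\max_a\ell_{ia}=1$ in every state $i$, then $\mathrm{OPT}^*=\int_0^\infty\Phi(r)\,dr$.*
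3. *If the buyer has matching utility and $\mu$ is symmetric, then*
$$\mathrm{OPT}=\int_0^\infty\Phi(r)\,dr .$$
*An optimal mechanism charges almost every type $t(\theta)=\min_i\partial_iW^*(\theta)$ for the erasure experiment with $\ell(\theta)=\nabla W^*(\theta)-t(\theta)\mathbf 1$. An IC and IR mechanism with cost $W$ is optimal if and only if $t=\min_i\partial_iW$ almost everywhere and $\{W\ge r\}$ solves $(\mathrm P_r)$ for almost every $r>0$.*

The three subsections below follow the three steps of Section 1.1. Lemmas 3 and 4 are proved in Appendix B.

### 4.1 Concavity

We include a parameter $\gamma\ge0$ for later use. Let $R_\gamma(\varphi)=R(\varphi)+\gamma\int\varphi\,d\mu$ and $D_\gamma(K)=D(K)+\gamma\mu(K)$. Lemma 2 holds for this pair as well.

**Lemma 3.** *Let $\mu$ be Dirichlet, and let $v\ge0$ be any continuous concave function on $\Theta$. There are a continuous concave function $W^*$ with $0\le W^*\le v$ and a nonnegative measure $\eta$ on $\Theta$ such that:*

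- *(a) $R_\gamma(\varphi)\le\int\varphi\,d\eta$ for every admissible $\varphi$;*
- *(b) $R_\gamma(W^*)=\int v\,d\eta$;*
- *(c) for almost every $r>0$, the set $\{W^*\ge r\}$ maximizes $D_\gamma$ over the empty set and the convex bodies in $\{v\ge r\}$.*

*If $\mu$ and $v$ are symmetric, then $W^*$ can be chosen symmetric.*

By (a) and (b), $W^*$ maximizes $R_\gamma$ over all admissible functions below $v$, whether or not they are concave.

To construct $W^*$, we replace the derivative $\partial^-W(\theta)$ by a soft minimum of $W$ over the small simplex $(1-\varepsilon)\theta+\varepsilon\Theta$. The optimality condition of the smoothed problem is a fixed-point equation. The associated map is monotone and preserves concavity, so we can iterate it starting from $v$.

### 4.2 Feasible Losses

The level problems ignore the fact that an experiment cannot inflict arbitrarily large losses. For Dirichlet distributions this constraint takes care of itself.

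**Lemma 4.** *Suppose that all $\ell_{ia}\le1$. Then the function $W^*$ of Lemma 3 with $\gamma=0$ satisfies $0\le\partial_iW^*\le1$ for all $i$.*

### 4.3 Double Deviations

**Lemma 5.** *Consider matching utility. Let $W$ be symmetric, continuous and concave, with $0\le W\le v$ and $\max_i\partial_iW-\min_i\partial_iW\le1$. Then some IC and IR menu of erasure experiments has cost $W$ and revenue $R(W)$.*

*Proof.* Let $X$ be the closure of the set of gradients of $W$. Each $x\in X$ satisfies $x\cdot\theta\ge W(\theta)$ on $\Theta$, so $x\ge0$. The set $X$ is symmetric and compact, and $W(\theta)=\min_{x\in X}x\cdot\theta$.

For each $x\in X$, offer the erasure experiment for $\ell=x-t\mathbf 1$ at price $t=\min_ix_i$. Used as recommended, it costs $x\cdot\theta$.

The only other use worth considering is to guess some $j\ne i^*$ after silence. The resulting loss is $1$ in state $i^*$, $0$ in state $j$, and $\ell_i$ in every other state $i$. This vector is at least $\ell$ with its coordinates $i^*$ and $j$ exchanged. The deviation therefore costs at least $x'\cdot\theta\ge W(\theta)$, where $x'\in X$ is $x$ with the same two coordinates exchanged.

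So the menu is IC with cost $W\le v$, and almost every type pays $\min_i\partial_iW$. ∎

*Proof of Theorem 2.* Part 1 is Lemma 3(c). Together with Lemma 2, it gives $R(W^*)=\int\Phi$.

For Part 2, offer the loss vector $x-t\mathbf 1$ at price $t=\min_ix_i$, for each $x$ in the closure of the gradients of $W^*$. By Lemma 4 this loss vector lies in $[0,1]^n$. It can therefore be produced by randomizing, in each state, between recommending a best and a worst action. The menu is responsive-IC and IR, and it earns $R(W^*)$.

For Part 3, apply Lemma 5 to the symmetric $W^*$, which Lemma 4 permits. The last assertion states when Lemma 1 and the bounds $D(\{W\ge r\})\le\Phi(r)$ are tight. ∎

Lemma 5 does not use the Dirichlet form, which gives the following.

**Theorem 3.** *For matching utility and any symmetric continuous density, $\mathrm{OPT}=\mathrm{OPT}^*$, and some menu of erasure experiments with a symmetric cost function is optimal.*

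*Proof.* Take the cost function of any responsive-IC and IR mechanism, and average it over the permutations of the states. By Lemma 1, the average satisfies the hypotheses of Lemma 5. Since $R$ is concave and symmetric, averaging does not decrease $R$.

The functions allowed in Lemma 5 are uniformly Lipschitz and form a compact set. On this set $R$ is continuous, because gradients of convergent concave functions converge almost everywhere. Apply Lemma 5 to a maximizer. ∎

## 5 Matching Utility Environment with Uniform Distribution

A *$k$-list* is an erasure experiment with $\ell_i=0$ on a set of $k$ states and $\ell_i=1/k$ elsewhere. Its buyer is always right when the state is on the list. A 1-list is uninformative, and an $n$-list is complete information.

**Theorem 4.** *Consider matching utility and the uniform distribution.*

1. *For $4\le n\le7$, it is optimal to offer all $\binom n2$ two-lists at price $\frac{n-1}{2n}$, together with complete information at the unique price $p\in[\frac{n-1}{2n},\frac23-\frac1n]$ that solves*
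$$np^{n-1}-\binom n2\Big(2p-1+\frac1n\Big)^{n-1}=\frac1n .$$
*For $n=4,5,6,7$ this price is about $0.397,\ 0.448,\ 0.489,\ 0.523$.*
2. *For every $n\ge4$, selling only complete information is strictly suboptimal.*

For $n=3$ the proof of Part 1 gives $p=1/3$, and almost no type buys a two-list. This recovers the theorem of [BCVZ22].

We derive Theorem 4 from a criterion that applies to every $n$. Proofs for this section are in Appendix C.

For a vector with $\theta_1\ge\dots\ge\theta_k$, write
$$\bar\theta_j=\frac{\theta_1+\dots+\theta_j}{j},\qquad T_j=j(\bar\theta_j-\theta_{j+1})=j(j+1)(\bar\theta_j-\bar\theta_{j+1}).$$
On a hyperplane of vectors with a fixed sum, $T_1,\dots,T_{k-1}$ are affine coordinates. The sorted vectors form the *chamber* $0\le T_1\le\dots\le T_{k-1}$, and we call its face $T_1=0$ the *wall*.

Let $\Delta_\lambda$ be the signed measure equal to $\lambda$ times Lebesgue measure on the chamber minus Lebesgue measure on the wall, both in the coordinates $T$. For $k=2$ the wall is a point of mass one. For a symmetric set $K$, we write $\Delta_\lambda(K)$ for the measure of its part in the chamber. This measure is unchanged by translation along $\mathbf 1$, and $\Delta_\lambda(sK)=s^{k-2}\Delta_{\lambda s}(K)$.

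**Lemma 6.** *For the uniform distribution on $k$ states, every symmetric convex body $K\subseteq\Theta$ satisfies $D_\gamma(K)=(k-1)!\,\Delta_{k+\gamma}(K)$.*

For a sorted vector $y$, let the *permutohedron* $P_j$ be the convex hull of the permutations of $(y_1,\dots,y_j)$. By Rado's theorem [Rad52], a sorted vector $\theta\in\mathbb R^j$ lies in $P_j$ exactly when $\bar\theta_i\le\bar y_i$ for all $i\le j$, with equality at $i=j$.

The next lemma replaces the construction of a transport by finitely many inequalities. Its proof uses Lemma 3.

**Lemma 7.** *Let $y_1>y_2\ge\dots\ge y_k$, and suppose that $\Delta_\lambda(P_j)\ge0$ for $2\le j\le k$. Then $\Delta_\lambda(K)\le\Delta_\lambda(P_k)$ for every closed symmetric convex set $K\subseteq P_k$.*

**Theorem 5.** *Let $2\le\kappa\le n-1$. Let $y\in\Theta$ be sorted, with $y_1>y_2$ and $y_j=0$ for $j>\kappa+1$. Suppose that $\Delta_n(P_j)\ge0$ for all $2\le j\le n$, with equality for $j\le\kappa$ and for $j=n$. Then it is optimal to offer complete information at price $1-y_1$ and, for each $2\le k\le\kappa$, all $k$-lists at price $1-\frac1k-(y_1-\bar y_k)$.*

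## 6 Conclusion

For matching utility and symmetric Dirichlet distributions, the optimal sale of information is determined one level of the buyer's cost at a time, for any number of states. The resulting experiments withhold information but never misstate it.

Two questions remain open. The first is whether the vector $y$ in Theorem 5 exists for every $n$. At $n=8$ the choice $\kappa=2$ fails, which points to longer lists. The second is when the bound of Theorem 1 is attained by an IC mechanism without symmetry or without matching utility. Under the assumptions of Theorem 2(2), double deviations are the only remaining obstacle.

## References

- [ACC05] F. Alter, V. Caselles, A. Chambolle. A characterization of convex calibrable sets in $\mathbb R^N$. *Math. Ann.* 332, 2005.
- [BBS18] D. Bergemann, A. Bonatti, A. Smolin. The design and price of information. *Amer. Econ. Rev.* 108, 2018.
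- [BCVZ22] D. Bergemann, Y. Cai, G. Velegkas, M. Zhao. Is selling complete information (approximately) optimal? *EC*, 2022. arXiv:2202.09013.
- [CCMN08] V. Caselles, A. Chambolle, S. Moll, M. Novaga. A characterization of convex calibrable sets in $\mathbb R^N$ with respect to anisotropic norms. *Ann. Inst. H. Poincaré C* 25, 2008.
- [CV21] Y. Cai, G. Velegkas. How to sell information optimally: an algorithmic study. *ITCS*, 2021.
- [DDT17] C. Daskalakis, A. Deckelbaum, C. Tzamos. Strong duality for a multiple-good monopolist. *Econometrica* 85, 2017.
- [FGP20] M. Fathi, N. Gozlan, M. Prod'homme. A proof of the Caffarelli contraction theorem via entropic regularization. *Calc. Var. PDE* 59, 2020.
- [GK18] Y. Giannakopoulos, E. Koutsoupias. Duality and optimality of auctions for uniform distributions. *SIAM J. Comput.* 47, 2018.
- [HZZ26] J. Huang, W. Zhao, R. Zhong. Selling training data. arXiv:2611.29971, 2026.
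- [Kor83] N. Korevaar. Convex solutions to nonlinear elliptic and parabolic boundary value problems. *Indiana Univ. Math. J.* 32, 1983.
- [KSY26] K. Kuwahara, K. Shimizu, A. Yago. When is posted pricing optimal for selling information? arXiv:2612.03040, 2026.
- [LRS+25] A. Li, R. Ravi, K. Singh, Z. Yi, W. Zhang. How to sell high-dimensional data optimally. arXiv:2510.15214, 2025.
- [Mye81] R. Myerson. Optimal auction design. *Math. Oper. Res.* 6, 1981.
- [Pré73] A. Prékopa. On logarithmic concave measures and functions. *Acta Sci. Math. (Szeged)* 34, 1973.
- [Rad52] R. Rado. An inequality. *J. London Math. Soc.* 27, 1952.
- [RC98] J.-C. Rochet, P. Choné. Ironing, sweeping, and multidimensional screening. *Econometrica* 66, 1998.
- [RJP23] S. S. Ravindranath, Y. Jiang, D. Parkes. Data market design through deep learning. *NeurIPS*, 2023.
- [Roc70] R. T. Rockafellar. *Convex Analysis*. Princeton University Press, 1970.

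## A Missing Details from Section 3

*Proof of Lemma 2.* First, $\int\varphi\,d\mu=\int_0^\infty\mu(K_r)\,dr$.

Let $\nabla_\Theta\varphi$ be the gradient along $\Theta$. Where it vanishes, $\partial^-\varphi=0$. Elsewhere,
$$-\partial^-\varphi=|\nabla_\Theta\varphi|\,\max_i\nu\cdot(e_i-\theta),\qquad \nu=-\nabla_\Theta\varphi/|\nabla_\Theta\varphi|.$$
For almost every $r$, the set $\{\varphi=r\}$ agrees up to an $\mathcal H^{n-2}$-null set with the part of $\partial K_r$ in the interior of $\Theta$, and $\nu$ is the outer normal there. On a facet of $\Theta$, the outer normal satisfies $\max_i\nu\cdot(e_i-\theta)=0$, so the rest of $\partial K_r$ contributes nothing. The coarea formula now gives
$$-\int\partial^-\varphi\,d\mu=\int_0^\infty\big(\mu(K_r)-D(K_r)\big)\,dr.\qquad∎$$

## B Missing Details from Section 4

### B.1 Proof of Lemma 3

We use Prékopa's theorem [Pré73]: a marginal of a log-concave function is log-concave. We also use three facts about concave functions [Roc70, §§10, 24]:

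- A locally bounded sequence on an open convex set has a locally uniformly convergent subsequence.
- Along such a subsequence, the gradients converge almost everywhere.
- A bounded concave function on the interior of a polytope extends continuously to the polytope.

Write $m(\theta)=\min_i\theta_i$, $M=\max v$ and $\bar\alpha=\sum_i\alpha_i$. The constants $c,C>0$ below do not depend on $\varepsilon$ or $\theta$. Let $B_\theta$ be the ball of radius $m(\theta)/2$ around $\theta$. All coordinates are at least $m(\theta)/2$ on this ball, so
$$\text{every half of }B_\theta\text{ has }\mu\text{-measure at least }c\,m(\theta)^{\bar\alpha-1}.\tag{1}$$
Until the last step, functions are defined on the interior of $\Theta$.

**Step 1: A map that preserves concavity.** Fix $\varepsilon\in(0,\frac12)$ with $b:=1-(1+\gamma)\varepsilon>0$, and let $\beta=\varepsilon^{-2}$. Throughout, the points $\theta,z,x$ are related by $x=(1-\varepsilon)\theta+\varepsilon z$. For a finite concave $W\le M$, define
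$$\psi(\theta)=-\frac1\beta\log\int e^{-\beta W(x)}\,d\mu(z),$$
$$H(x)=(1-\varepsilon)^{1-n}\int e^{\beta\psi(\theta)}\,\frac{f(\theta)f(z)}{f(x)}\,dz,$$
$$\mathcal SW=\min\Big\{v,\ \frac1\beta\log\frac Hb\Big\}.$$
In the second integral $x$ is fixed, and $z$ ranges over the points for which $z$ and $\theta$ lie in $\Theta$. The functions $\psi$ and $\log H$ are finite, and the map $\mathcal S$ is monotone.

The function $\psi$ is concave by Hölder's inequality. Next, $f(\theta)f(z)/f(x)$ is a constant multiple of
$$\prod_i\Big(\frac{\theta_iz_i}{x_i}\Big)^{\alpha_i-1},\qquad\text{where}\quad\frac{\theta_iz_i}{x_i}=\Big(\frac{1-\varepsilon}{z_i}+\frac{\varepsilon}{\theta_i}\Big)^{-1}.$$
This weighted harmonic mean is concave in $(\theta_i,z_i)$, and $\theta$ is affine in $(x,z)$. So the integrand of $H$ is log-concave in $(x,z)$. By Prékopa's theorem, $\mathcal SW$ is concave.

Suppose that $W$ is bounded below by a multiple of $-\log(e/m)$. Then so is $\psi$, because $m(x)\ge m(\theta)/2$. So is $\mathcal SW$: restrict the integral for $H(x)$ to $z\in B_x$, where $m(z)$ and $m(\theta)$ are at least $m(x)/2$. In particular, all iterates of $\mathcal S$ starting from $v$ are $\mu$-integrable.

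**Step 2: An inequality.** Let $W\le M$ be concave and integrable. Draw $\theta$ from $\mu$, and then draw $z$ from the probability measure
$$P_\theta(dz)=e^{\beta(\psi(\theta)-W(x))}\mu(dz).$$
By a change of variables, $x$ has density $g=e^{-\beta W}H$ with respect to $\mu$. We claim that
$$\frac1\varepsilon\int W(g-b)\,d\mu\le\int\big[(1+\gamma)W+(1-\varepsilon)\partial^-W\big]\,d\mu+C\varepsilon\log\frac1\varepsilon.\tag{2}$$

The relative entropy of $P_\theta$ with respect to $\mu$ is nonnegative, so $\int W(x)\,P_\theta(dz)\le\psi(\theta)$. Hence $\int Wg\,d\mu\le\int\psi\,d\mu$.

To bound $\psi$, let $W$ be differentiable at $\theta$, and let $i$ attain the minimum in $\partial^-W(\theta)$. Consider the points $z=(1-\varepsilon)e_i+\varepsilon z'$, where $z'\in B_\theta$ and $(z'-\theta)\cdot\nabla W(\theta)\le0$. For these points, concavity gives
$$W(x)\le W(\theta)+\varepsilon(1-\varepsilon)\,\partial^-W(\theta).$$
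As in (1), they have $\mu$-measure at least $c(\varepsilon m(\theta))^{\bar\alpha-1}$. Therefore
$$\psi\le W+\varepsilon(1-\varepsilon)\,\partial^-W+C\varepsilon^2\log\frac{e}{\varepsilon m}.$$
Integrating, subtracting $b\int W\,d\mu$ and dividing by $\varepsilon$ gives (2).

**Step 3: A fixed point.** Let $W_0=v$ and $W_{k+1}=\mathcal SW_k$. Since $W_1\le W_0$ and $\mathcal S$ is monotone, the sequence decreases. With $g_k$ the density associated with $W_k$, we have
$$W_{k+1}=\min\Big\{v,\ W_k+\frac1\beta\log\frac{g_k}{b}\Big\}.$$
Where $g_k>b$, the inequality $W_{k+1}\le W_k$ forces $W_k=v\ge0$. Where $g_k\le b$, we have $W_k(g_k-b)\ge-M$. So the left side of (2) is at least $-M/\varepsilon$. As $\partial^-W_k\le0$, the integrals $\int W_k\,d\mu$ are bounded below.

The limit $W_\varepsilon$ is therefore concave and integrable, and hence finite. Monotone convergence for $\psi$ and dominated convergence for $H$ give $\mathcal SW_\varepsilon=W_\varepsilon$. Its density $g$ thus satisfies $g\ge b$, with equality wherever $W_\varepsilon<v$. It follows that
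$$\eta_\varepsilon=\frac{g-b}{\varepsilon}\,\mu$$
is a nonnegative measure of mass $1+\gamma$, concentrated on $\{W_\varepsilon=v\}$. For $W=W_\varepsilon$, the left side of (2) equals $\int v\,d\eta_\varepsilon\ge0$.

**Step 4: The limit.** By (2), $\int W_\varepsilon\,d\mu$ stays bounded below as $\varepsilon\to0$. A concave function is at most its value at $\theta$ on a half of $B_\theta$. So (1) and $W_\varepsilon\le M$ show that the $W_\varepsilon$ are locally uniformly bounded.

Along a subsequence, $W_\varepsilon$ converges to a concave function $W^*\le v$, the gradients converge almost everywhere, and $\eta_\varepsilon$ converges weakly to a measure $\eta$. The integrand on the right of (2) is at most $(1+\gamma)M$. Fatou's lemma gives
$$\int v\,d\eta\le R_\gamma(W^*).\tag{3}$$

For a Lipschitz function $\varphi$,
$$\int\varphi\,d\eta_\varepsilon=\frac{\mathbb E[\varphi(x)-b\varphi(\theta)]}{\varepsilon}\ge\int\Big[(1+\gamma)\varphi(\theta)+\min_{z\in\Theta}\frac{\varphi(\theta+\varepsilon(z-\theta))-\varphi(\theta)}{\varepsilon}\Big]d\mu.$$
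The right side tends to $R_\gamma(\varphi)$ by dominated convergence. This proves (a) for Lipschitz $\varphi$.

For an admissible $\varphi$, compose it with homotheties of ratio $1-\delta$ about the center of $\Theta$. The resulting functions are Lipschitz. As $\delta\to0$ they converge to $\varphi$ uniformly, and their gradients converge in $L^1$. This proves (a) in general.

**Step 5: Level sets.** Let $K$ be a convex body, with gauge $G$ about an interior point. Apply (a) and Lemma 2 to $\min\{1,(1-G)_+/\delta\}$. This function is at most $\mathbb 1_K$, and its level sets are homothetic copies of $K$. Letting $\delta\to0$ gives $D_\gamma(K)\le\eta(K)$.

Let $W^+=\max\{W^*,0\}$, and let $K_r$ be the closure of $\{W^+\ge r\}$. The integrand of $R_\gamma(W^*)$ is negative where $W^*<0$. So $R_\gamma(W^*)\le R_\gamma(W^+)$, strictly unless $W^*\ge0$. By Lemma 2 and (3),
$$R_\gamma(W^*)\le R_\gamma(W^+)=\int_0^\infty D_\gamma(K_r)\,dr\le\int_0^\infty\eta(v\ge r)\,dr=\int v\,d\eta\le R_\gamma(W^*).$$
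Equality holds throughout. Hence $W^*\ge0$, so $W^*$ extends continuously to $\Theta$, and (b) holds.

Moreover, $D_\gamma(K_r)=\eta(v\ge r)$ for almost every $r$. Every convex body $K\subseteq\{v\ge r\}$ has $D_\gamma(K)\le\eta(K)\le\eta(v\ge r)$, which proves (c). Finally, the construction commutes with permutations when $\mu$ and $v$ are symmetric. ∎

### B.2 Proof of Lemma 4

Each gradient of $W^*$ defines a linear function that lies above $W^*\ge0$. Hence $\partial_iW^*\ge0$.

For the upper bound, let $|\theta|=\sum_i\theta_i$, and define on $\mathbb R^n_+$
$$U=|\theta|-W^*,\qquad u=|\theta|-v=\max_a\sum_i\theta_i(1-\ell_{ia}).$$
The function $U$ is convex and $u\le U\le|\theta|$. The function $u$ is nondecreasing and $u\ge\max_i\theta_i$. By Lemma 3(a) and (b), $U$ minimizes $\int\max_i\partial_iU\,d\mu$ over all admissible functions above $u$. We show that $U$ is nondecreasing in $\theta_n$. The other coordinates are treated in the same way.

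Write $\theta$ as a multiple of $(\xi,s)$, where $\xi$ lies in the simplex on the first $n-1$ states and $s=\theta_n/(1-\theta_n)$. Under $\mu$, the variables $\xi$ and $s$ are independent. The variable $\xi$ is Dirichlet, and $s$ has density $h(s)\propto s^{\alpha_n-1}(1+s)^{-\bar\alpha}$. The function
$$\rho(s)=\frac{(sh(s))'}{h(s)}=\alpha_n-\frac{\bar\alpha s}{1+s}$$
is bounded and strictly decreasing.

Let $J_s(\xi)$ be the largest partial derivative of the homogeneous function $\xi\mapsto U(\xi,s|\xi|)$. By Euler's identity, $J_s(\xi)\ge U(\xi,s)\ge0$. By the chain rule,
$$\max_{i<n}\partial_iU(\xi,s)=J_s(\xi)-s\,\partial_nU(\xi,s).\tag{4}$$
For $a<b$, define
$$X(a,b)=\mathbb E_\xi\big[(J_a-J_b)\,\mathbb 1[U(\xi,a)>U(\xi,b)]\big],\qquad Y(a,b)=\mathbb E_\xi\big[(U(\xi,a)-U(\xi,b))_+\big].$$
We compare $U$ with two admissible competitors.

**Raising $U$.** Fix $a>0$. For $s\ge a$, replace $U(\xi,s)$ by $\max\{U(\xi,s),U(\xi,a)\}$. Where the function changes, its largest partial derivative becomes $J_a$. Before the change it was at least (4). So optimality gives
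$$0\le\int_a^\infty\mathbb E_\xi\big[(J_a-J_s+s\,\partial_nU)\,\mathbb 1[U(\xi,a)>U(\xi,s)]\big]\,h(s)\,ds.$$
The function $s\mapsto(U(\xi,a)-U(\xi,s))_+$ vanishes at $s=a$ and for $s\ge1+a$. Integrating the term $s\,\partial_nU$ by parts, we obtain
$$0\le\int_a^\infty\big[X(a,b)+\rho(b)Y(a,b)\big]\,h(b)\,db.\tag{5}$$

**Lowering $U$.** Fix $b>0$. For $s\le b$, replace $U(\xi,s)$ by $\min\{U(\xi,s),U(\xi,b)\}$. The result lies above $u$, because $u$ is nondecreasing. Where the function changes, convexity gives $\partial_nU(\xi,s)<0$, so its largest partial derivative was exactly (4). After the change it is $J_b$. Optimality and the same integration by parts give
$$0\le-\int_0^b\big[X(a,b)+\rho(a)Y(a,b)\big]\,h(a)\,da.\tag{6}$$

The function $U(\cdot,s)$ is convex with values in $[0,1+s]$, and $\xi$ has a bounded density. Hence $\mathbb E_\xi J_s\le C(1+s)$. The density $h$ has a finite mean because $\bar\alpha-\alpha_n\ge2$. We may therefore integrate (5) against $h(a)$, integrate (6) against $h(b)$, and add. The terms in $X$ cancel, leaving
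$$0\le\iint_{a<b}\big(\rho(b)-\rho(a)\big)\,Y(a,b)\,h(a)h(b)\,da\,db.$$
Since $\rho$ is strictly decreasing, $Y=0$ almost everywhere. By continuity, $U$ is nondecreasing in $\theta_n$. ∎

## C Missing Details from Section 5

*Proof of Lemma 6.* The sorted part of $\Theta$ is $\{0\le T_1\le\dots\le T_{k-1}\le1\}$, which has volume $1/(k-1)!$. Since $K$ is symmetric and convex, its outer normal at a sorted point is sorted. So the maximum in Definition 1 is attained at $i=1$.

In the coordinates $T$, the vector field $e_1-\theta$ is $\mathbf 1-T$. It has divergence $-(k-1)$. It is tangent to the faces $T_j=T_{j+1}$, and it enters through the wall at unit rate. Its flux through the sorted part of $\partial K$ is therefore the wall measure of $K$ minus $k-1$ times the chamber volume of $K$. Substituting in Definition 1 proves the claim. ∎

*Proof of Lemma 7.* We use induction on $k$. For $k=2$, the measure of a nonempty $K$ increases with its length, and $\Delta_\lambda(\emptyset)=0\le\Delta_\lambda(P_2)$.

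Let $k\ge3$. Translate so that $\sum_iy_i=0$, and write $P=P_k$. On the chamber, the gauge of $P$ is $G(\theta)=\max_{j<k}\bar\theta_j/\bar y_j$.

**Local optimality.** We claim that for closed symmetric convex $K$ and $1<\tau'<\tau$,
$$\tau'P\subseteq K\subsetneq\tau P\quad\Longrightarrow\quad\Delta_\lambda(K)<\Delta_\lambda(\tau P).\tag{7}$$
Partition the chamber according to the largest index $j$ that attains the maximum in $G$. The part with $j=1$ does not meet the wall, because $y_1>y_2$. On that part, $\Delta_\lambda$ is $\lambda$ times volume.

Slice the part with $j\ge2$ by fixing $T_j,\dots,T_{k-1}$, or equivalently $\bar\theta_j,\theta_{j+1},\dots,\theta_k$. On a slice, $G$ has a constant value $s$. The slice is the whole sorted part of $sP_j$, because the constraint $\theta_j\ge\theta_{j+1}$ follows from $\theta_j\ge sy_j\ge sy_{j+1}\ge\theta_{j+1}$.

The set $K$ meets the slice in a closed convex set that is symmetric in the first $j$ coordinates. By induction and scaling, the complement of $K$ in the slice has nonnegative $\Delta_{\lambda/s}$-measure. Its $\Delta_\lambda$-measure is thus at least $\lambda(1-1/s)$ times its volume. Only slices with $s>\tau'$ leave $K$. Integrating over the slices gives
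$$\Delta_\lambda(\tau P\setminus K)\ge\lambda(1-1/\tau')\operatorname{vol}(\tau P\setminus K)>0,$$
where vol denotes volume in the chamber. This proves (7).

**From local to global.** For $\tau>1$ we have $\Delta_\lambda(\tau P)=\tau^{k-2}\Delta_{\lambda\tau}(P)>0$. As $\tau\to\infty$,
$$\Delta_\lambda(\tau P)=(1-O(1/\tau))\,\lambda\operatorname{vol}(\tau P).$$
A convex subset of $\tau P$ that misses a point of $(\tau/2)P$ misses a fixed fraction of the volume. So there is $\tau_0>2$ such that, for $\tau\ge\tau_0$, every symmetric convex $K\subseteq\tau P$ with $\Delta_\lambda(K)\ge\Delta_\lambda(\tau P)$ contains $(\tau/2)P$.

Shrink $P$ and enlarge $\lambda$ by the same factor, so that $\lambda\ge k$ and $2\tau_0P$ fits inside the simplex on $k$ states, centered at the origin. Apply Lemma 3 on this simplex with the uniform distribution, $\gamma=\lambda-k$ and $v=\max G-G$. By Lemma 6, we obtain a symmetric convex function $G^*=\max G-W^*\ge G$ with the following property. For almost every $\tau<2\tau_0$, the set $K_\tau=\{G^*\le\tau\}$ maximizes $\Delta_\lambda$ among the symmetric convex bodies in $\tau P$. Call these values of $\tau$ *good*. For good $\tau>1$ the maximum is positive, so $K_\tau$ is nonempty.

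By (7), $K_\tau=\tau P$ for good $\tau\in(\tau_0,2\tau_0)$. Since $K_\tau=\bigcap_{s>\tau}K_s$, there is a smallest $\tau_1\ge1$ such that $K_\tau=\tau P$ for all $\tau\in[\tau_1,\tau_0]$.

Suppose that $\tau_1>1$, and pick $\tau'\in(1,\tau_1)$. We have $\min G^*<\tau_1$, so convexity gives $G^*<\tau_1$ in the interior of $\tau_1P$. Thus
$$\tau'':=\max_{\tau'P}G^*<\tau_1.$$
For good $\tau\in(\tau'',\tau_1)$ we have $\tau'P\subseteq K_\tau$, so $K_\tau=\tau P$ by (7). The equality extends to all $\tau$ in this interval, which contradicts the choice of $\tau_1$.

Hence $\tau_1=1$. For every symmetric convex body $K\subseteq P$ and every good $\tau\in(1,\tau_0)$, we conclude that $\Delta_\lambda(\tau K)\le\Delta_\lambda(\tau P)$. Now let $\tau\downarrow1$. A symmetric convex set with empty interior is empty or a point, and has measure zero. ∎

*Proof of Theorem 5.* Let $c_k=y_1-\bar y_k$. On the chamber, the cost function of the menu is
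$$W^\circ(\theta)=1-\max\{\bar\theta_1+c_1,\ \dots,\ \bar\theta_\kappa+c_\kappa,\ y_1\}.$$
The first term inside the maximum corresponds to the outside option. The prices are nonnegative because $\bar y_k\ge y_1/k$. By Lemma 5, the menu is IC and IR and earns $R(W^\circ)$.

By Theorem 3, it suffices to compare $W^\circ$ with a symmetric concave $W$ satisfying $0\le W\le v$. By Lemmas 2 and 6, $R(W)=(n-1)!\int W\,d\Delta_n$. Partition the sorted part of $\Theta$ into cells, according to the last term that attains the maximum in $W^\circ$. We show that $\int(W-W^\circ)\,d\Delta_n\le0$ on each cell.

We use the following consequence of Lemma 7. If $\Delta_n(P_k)=0$, then every symmetric continuous concave function $\varphi$ on $P_k$ satisfies
$$\int_{P_k}\varphi\,d\Delta_n=\int_{\min\varphi}^\infty\Delta_n(\{\varphi\ge r\})\,dr\le0.\tag{8}$$

*The outside option.* On this cell $T_1(\theta)>T_1(y)>0$, so $\Delta_n$ is nonnegative. Also $W\le v=W^\circ$.

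*Lists of size $2\le k\le\kappa$.* Slice the cell by fixing $\bar\theta_k,\theta_{k+1},\dots,\theta_n$. Then $W^\circ$ and the comparisons with later terms are constant on each slice. The comparisons with earlier terms say that $(\theta_1,\dots,\theta_k)$ lies in a translate of $P_k$.

The constraint $\theta_k\ge\theta_{k+1}$ is automatic, because
$$T_{k-1}(\theta)\le T_{k-1}(y)\le T_k(y)<T_k(\theta).$$
The first inequality is the comparison with term $k-1$. For $k<\kappa$, the last inequality is the comparison with term $k+1$. For $k=\kappa$, it follows from $\bar\theta_\kappa>\bar y_\kappa$ and $\theta_{\kappa+1}\le1-\kappa\bar\theta_\kappa<y_{\kappa+1}$.

Each slice is therefore the whole sorted part of a translate of $P_k$. Apply (8) to $W-W^\circ$ on each slice.

*Complete information.* This cell is $\{\bar\theta_k\le\bar y_k\text{ for }k\le\kappa\}$. It is the sorted part of $P_n$, because $y_1+\dots+y_{\kappa+1}=1$. The function $W^\circ$ is constant on it, so (8) applies again. ∎

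*Proof of Theorem 4.* Let $p_0=\frac{n-1}{2n}$ and $p_1=\frac23-\frac1n$. For $n\ge4$,
$$n^2p_0^{\,n-1}=n^2\,2^{1-n}\Big(1-\frac1n\Big)^{n-1}<n^2\,2^{-n}\le1.\tag{9}$$

**Part 1.** For $p\in[p_0,p_1]$, let $q=2p-1+\frac1n$. Take $\kappa=2$ and
$$y=\Big(1-p,\ 1-p-\frac1n,\ q,\ 0,\dots,0\Big).$$
This is a sorted vector in $\Theta$, and $\Delta_n(P_2)=n\cdot\frac1n-1=0$. The prices in Theorem 5 are $p$ for complete information and $p_0$ for the two-lists.

For $3\le j\le n$, draw $\theta$ uniformly from the simplex on $j$ states. Let $N_j(p)$ be the probability that its largest coordinate exceeds $1-p$ and exceeds every other coordinate by more than $1/n$. This probability is increasing in $p$.

The event $\theta_1>1-p$ has probability $p^{j-1}$. Its intersection with $\theta_i\ge\theta_1-1/n$ has probability $q^{j-1}/2$ for each $i\ne1$. These intersections are disjoint because $y_1+2y_2\ge1$. Hence
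$$N_j(p)=jp^{j-1}-\binom j2q^{j-1}.$$

Partition the simplex on $j$ states into cells as in the proof of Theorem 5. Under the measure $(j-1)!\,\Delta_n$, the whole simplex has mass $n-j+1$. The cell of the outside option has mass $nN_j(p)$, and the cell of the two-lists has mass zero. The remaining cell is $P_j$. The conditions of Theorem 5 therefore read
$$N_j(p)\le1-\frac{j-1}n\quad(3\le j<n),\qquad N_n(p)=\frac1n.$$

Direct substitution gives $N_3(p_1)=1-\frac2n$. The other values of $N_j(p_1)$, rounded to four places, are shown below, with $1-\frac{j-1}n$ in parentheses.

| $n$ | $j=4$ | $j=5$ | $j=6$ | $j=7$ |
|---|---|---|---|---|
| 4 | 0.2859 (1/4) | | | |
| 5 | 0.3923 (2/5) | 0.2340 (1/5) | | |
| 6 | 0.4722 (1/2) | 0.3048 (1/3) | 0.1856 (1/6) | |
| 7 | 0.5334 (4/7) | 0.3632 (3/7) | 0.2328 (2/7) | 0.1436 (1/7) |

So the inequalities for $j<n$ hold at $p_1$, and by monotonicity on all of $[p_0,p_1]$. The table also shows that $N_n(p_1)>1/n$, while (9) gives $N_n(p_0)<1/n$. Hence $N_n(p)=1/n$ has a unique root in the interval, and Theorem 5 applies.

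**Part 2.** At a price $p\le1/2$, complete information earns $p(1-np^{n-1})$. By (9), this has a positive derivative on $[0,p_0]$. So any best price satisfies $p_0<p<1-\frac1n$. The corresponding cost function is $\min\{v,p\}$.

Fix $r\in(p_0,p)$. The level set of this cost function is $K=\{\max_i\theta_i\le1-r\}$. Remove from $K$ the types whose two largest coordinates have an average above $1-r-\frac1{2n}$. What remains is symmetric and convex.

The removed set has positive volume, because $1-r-\frac1{2n}<\frac12$ and $1-r>\frac1n$. In the chamber, it is a union of segments on which $T_2,\dots,T_{n-1}$ are fixed and $T_1$ runs from $0$ to at most $2(1-r-\bar\theta_2)<\frac1n$. Each such segment has negative $\Delta_n$-measure.

By Lemma 6, $K$ does not solve $(\mathrm P_r)$. This holds for every $r\in(p_0,p)$, so the posted price is not optimal by Theorem 2(3). ∎
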